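\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}

\title{\bf An asymptotically exact formula for the $p$-th moment of symmetric norms of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,\dots,f_n$ be arbitrary independent random variables and let $\|\ \|_X$ be a symmetric norm on $\R^n$. We prove that for $1\le p<\infty$
\[ e^{-c_0p^{-2/3}}M_p\le\Big(\E\Big\|\sum_{i=1}^nf_ie_i\Big\|_X^p\Big)^{\frac1p}\le e^{c_0p^{-1/2}}M_p , \]
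where $c_0$ is an absolute constant and
\[ M_p^p=\int_0^\infty pt^{p-1}\sup_{\|x\|_X\ge t}\ \inf_{\psi}\ \prod_{i=1}^n\frac{\E\psi(|f_i|)}{\psi(|x_i|)}\,dt , \]
with $\psi$ positive and non-decreasing. Both exponents $2/3$ and $1/2$ are optimal. Thus the gap $p/(1+\ln p)$ between the two sides of Junge's inequality is replaced by $1+O(p^{-1/2})$. We also obtain two-sided tail estimates, a closed formula with numerical constants, and the asymptotic value $p/(e\ln p)$ of the best constant in Junge's inequality. The lower estimate rests on a refinement of the van der Waerden inequality for doubly stochastic matrices.
\end{abstract}

\section*{Introduction and Notation}

Since Rosenthal's work \cite{Ro}, a standard way to measure a family of independent random variables has been to compare it with disjoint copies of its members. We consider independent variables $f=(f_1,\dots,f_n)$ and a norm $\|\ \|_X$ on $\R^n$ which is invariant under permutations and changes of signs, with $\|e_i\|_X=1$. The problem is to compute the moments and tails of
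\[ Z=\Big\|\sum_{i=1}^nf_ie_i\Big\|_X . \]
Let $h^*$ be the non-increasing rearrangement of $h(t,\omega)=\sum_i1_{[\frac{i-1}n,\frac in)}(t)f_i(\omega)$ and put
\[ A_p=\Big(n\int_0^{1/n}h^*(s)^p\,ds\Big)^{\frac1p},\qquad
B=\Big\|\sum_{i=1}^n\Big(n\int_{(i-1)/n}^{i/n}h^*(s)\,ds\Big)e_i\Big\|_X . \]
Gordon, Litvak, Sch\"utt and Werner \cite{GLSW} treated Orlicz norms, and Montgomery-Smith \cite{MS} general symmetric norms. The dependence on $p$ was found by Junge \cite{J}.

\begin{theorem}[Junge]\label{junge}
For $1\le p<\infty$ one has $\frac1{2+4\sqrt2}(A_p+B)\le\|Z\|_p\le C_p(A_p+B)$, and the best constant $C_p$ is of order $\frac p{1+\ln p}$.
\end{theorem}

Later, Astashkin and Sukochev \cite{AS} related such constants to the norm of the Kruglov operator, and Jiao, Sukochev, Xie and Zanin \cite{JSXZ} extended the comparison to quasi-Banach spaces. All these results describe $Z$ through $h^*$, and no description of this kind can close the gap. Indeed, the constant vector $e_1$ has the same $h^*$ as $n$ independent indicators of probability $\frac1n$. For $X=\ell_1^n$ and large $n$, the norm $\|Z\|_p$ is $1$ in the first case and of order $\frac p{1+\ln p}$ in the second.

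For scalar sums, Lata\l a \cite{La} found a formula with constants independent of $p$. Tails of scalar sums were determined up to constants by Hitczenko and Montgomery-Smith \cite{HMS} and by Klass and Nowicki \cite{KN}. For norms, Lata\l a and Strzelecka \cite{LS} compare weak and strong moments uniformly in $p$, provided the moments of the $f_i$ grow regularly.

We give a formula for all symmetric norms and all distributions, with constants that tend to $1$. For $x\in\R^n$ and $t>0$ let
\[ w(x)=\inf_\psi\prod_{i=1}^n\frac{\E\psi(|f_i|)}{\psi(|x_i|)},\qquad
W(t)=\sup_{\|x\|_X\ge t}w(x),\qquad
M_p=\Big(\int_0^\infty pt^{p-1}W(t)\,dt\Big)^{\frac1p}. \]
The infimum runs over all bounded non-decreasing $\psi:[0,\infty)\to(0,\infty)$. The weight $w(x)$ is Chernoff's bound for the event that the order statistics of $|f|$ dominate those of $|x|$. It does not depend on $X$, and it is obtained from the numbers $P(|f_i|\ge|x_k|)$ by a convex minimization; see (\ref{w}) below. Our main theorem reads as follows.

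\begin{theorem}\label{main}
For all $n$, $X$, $f_1,\dots,f_n$ as above and $1\le p<\infty$,
\[ \exp(-c_0p^{-2/3})\,M_p\le\|Z\|_p\le\exp(c_0p^{-1/2})\,M_p . \]
Neither $p^{-2/3}$ nor $p^{-1/2}$ can be replaced by a function of smaller order.
\end{theorem}

To our knowledge this is new even for sums of positive variables. There is a corresponding statement for the distribution.

\begin{theorem}\label{tail}
For all $t>0$ and $0<\eps\le1$,
\[ e^{-c_0/\eps}\,W((1+\eps)t)\le P(Z\ge t)\le e^{c_0/\eps}\,W\Big(\frac t{1+\eps}\Big). \]
The order $1/\eps$ in the upper bound is optimal.
\end{theorem}

We have not determined the best order in the lower tail bound. Both lower estimates come from a combinatorial result in the setting of \cite{J}. For a doubly stochastic $n\times n$ matrix $\mu$, define on $\{1,\dots,n\}^n$
\[ P_\mu\{(j_1,\dots,j_n)\}=\prod_{i=1}^n\mu_{ij_i},\qquad h_r(j_1,\dots,j_n)=|\{i: j_i\le r\}| . \]
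Junge estimated how large $h_r/r$ can be. We need the cost of forcing $h_r$ to stay close to $r$, measured by the relative entropy $H(\nu|P_\mu)=\int\ln\frac{d\nu}{dP_\mu}\,d\nu$.

\begin{theorem}\label{comb}
Let $\mu$ be doubly stochastic, $0=r_0<r_1<\dots<r_l=n$ and $m_a=r_a-r_{a-1}$. There is a probability measure $\nu$ on $\{1,\dots,n\}^n$ such that
\[ \E_\nu h_r=r\quad\text{and}\quad\E_\nu(h_r-r)^2\le r-r_a\qquad\text{whenever }r_a\le r\le n, \]
and
\[ H(\nu|P_\mu)\le\ln\Big(\frac{n^n}{n!}\prod_{a=1}^l\frac{m_a!}{m_a^{m_a}}\Big)\le\sum_{a=1}^{l-1}\Big(1+\frac12\ln m_a\Big). \]
\end{theorem}

If absolute constants suffice, the minimization over $\psi$ can be avoided. For the $k$-th largest coordinate one uses the disjoint sum with $k-1$ variables removed. For $s>0$ put
\[ \Lambda_k(s)=\min_{|I|=k-1}\sum_{i\notin I}P(|f_i|\ge s),\qquad
\tilde w(x)=\prod_{k:\,x_k^*>0}\min\Big\{1,\frac{\Lambda_k(x_k^*)}k\Big\}, \]
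where $x^*$ is the non-increasing rearrangement of $(|x_i|)$.

\begin{theorem}\label{closed}
Let $\tilde W(t)=\sup_{\|x\|_X\ge t}\tilde w(x)$ and $\tilde M_p=\sup_x\|x\|_X\,\tilde w(x)^{1/p}$. For $t>0$ and $1\le p<\infty$,
\[ \tfrac12\tilde W(6t)\le P(Z\ge t)\le3\tilde W(t/14),\qquad
\tfrac1{14}(A_p+\tilde M_p)\le\|Z\|_p\le A_p+168\tilde M_p . \]
\end{theorem}

Section 1 derives the lower estimates from Theorem \ref{comb}, and section 2 contains the upper bounds. In section 3 we prove Theorem \ref{comb} and give the examples showing optimality. In section 4 we prove Theorem \ref{closed} and show that $C_p=(1+o(1))\frac p{e\ln p}$ in Theorem \ref{junge}.

Throughout, $c_0$ is an absolute constant whose value may change, and we assume, as we may, that $f_i\ge0$. Coordinates with index larger than $n$ are zero, and $d_x(s)=|\{i:|x_i|\ge s\}|$. Call $\la\in[0,\infty)^n$ \emph{admissible} for $x$ if $\la_r=0$ whenever $x_r^*=x_{r+1}^*$. Every $\psi$ dominates a step function $\psi(0)\exp(\sum_r\la_r1_{[x_r^*,\infty)})$, with $\la$ admissible, which agrees with $\psi$ at all $x_r^*$. Therefore
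\begin{equation}\label{w}
w(x)=\inf_{\la\text{ admissible}}\E\exp\Big(\sum_r\la_r(d_f(x_r^*)-r)\Big).
\end{equation}
Let $\Y$ be the set of functions $Y(u)=\int_0^uy_{\lceil v\rceil}\,dv$, where $y_1\ge\dots\ge y_n\ge0$ lies in the unit ball of $X^*$. These functions are concave, non-decreasing and $1$-Lipschitz. By duality,
\begin{equation}\label{dual}
\|x\|_X=\max_{Y\in\Y}L_Y(x),\qquad L_Y(x)=\sum_ky_kx_k^*=\int_0^\infty Y(d_x(s))\,ds .
\end{equation}
By concavity, for $0\le\theta\le1$,
\begin{equation}\label{dil}
d_{x'}\ge\theta d_x\quad\Longrightarrow\quad L_Y(x')\ge\theta L_Y(x)\ \text{ and }\ \|x'\|_X\ge\theta\|x\|_X .
\end{equation}

\section{The lower estimate}

We first perform Cram\'er's change of measure. Then we cut the disjoint sum of the new distributions into $n$ equal parts, which is how doubly stochastic matrices arise in \cite{J}.

\begin{lemma}\label{tilt}
Let $x_1\ge\dots\ge x_n=0$ and $P(f_i\ge x_1)>0$ for all $i$. There are an admissible $\la$ and a doubly stochastic $\mu$ such that, with $\psi=\exp(\sum_r\la_r1_{[x_r,\infty)})$, every non-decreasing $\Phi\ge0$ satisfies
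\[ \E\Phi(Z)\ge\Big(\prod_{i}\E\psi(f_i)\Big)\int\Phi\Big(\Big\|\sum_ix_{j_i}e_i\Big\|_X\Big)e^{-\sum_r\la_rh_r}\,dP_\mu . \]
\end{lemma}

\begin{proof}
Since $\la_n=0$, the expectation in (\ref{w}) is at least $e^{\sum_r\la_r}\prod_iP(f_i\ge x_1)$. Hence it has a minimizer $\la$. Let $P_i$ be the law of $f_i$, let $Q_i=\psi P_i/\E\psi(f_i)$ and $Q=\sum_iQ_i$. The logarithmic derivative of the expectation with respect to $\la_r$ is $Q[x_r,\infty)-r$. Thus
\[ Q[x_r,\infty)\ge r,\qquad\text{with equality if }\la_r>0 . \]
This holds first for those $r$ with $x_r>x_{r+1}$, and consequently for all $r$.

Cut $Q$ from the top downwards into $n$ pieces $\rho_1Q,\dots,\rho_nQ$ of mass one, splitting atoms if necessary; here $\rho_k\ge0$ and $\sum_k\rho_k=1$. The matrix $\mu_{ik}=\int\rho_k\,dQ_i$ is doubly stochastic. The $k$-th piece is carried by $[x_k,\infty)$. If $r<k$ and $\la_r>0$, it is also carried by $[0,x_r)$. So $\psi=\exp(\sum_{r\ge k}\la_r)$ on this piece, and
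\[ P_i=\E\psi(f_i)\sum_{k=1}^ne^{-\sum_{r\ge k}\la_r}\rho_kQ_i . \]
Expand $P_1\otimes\dots\otimes P_n$ accordingly. The term with index $(j_1,\dots,j_n)$ is carried by $\prod_i[x_{j_i},\infty)$, and $\sum_i\sum_{r\ge j_i}\la_r=\sum_r\la_rh_r$. This gives the assertion.
\end{proof}

Next we choose the division points in Theorem \ref{comb}.

\begin{lemma}\label{pins}
Let $\mu$ be doubly stochastic, $N\ge1$ an integer and $0\ne Y\in\Y$. There is a probability measure $\nu$ with $H(\nu|P_\mu)\le c_0N$ such that $h_r=r$ holds $\nu$-a.s.\ for $r\le\min\{N,n\}$, and for all $1\le r\le n$
\[ \E_\nu h_r=r,\qquad\E_\nu|h_r-r|\le\frac rN,\qquad\E_\nu\ln\frac{Y(h_r)}{Y(r)}\ge-\frac6{N^2}. \]
\end{lemma}

\begin{proof}
By concavity the numbers $\gamma_k=\ln Y(k)-\ln Y(k-1)$, $k\ge2$, are non-increasing and $0\le\gamma_k\le\frac1{k-1}$. We partition the positive integers into intervals, starting with $\{1\},\dots,\{N\}$. For every $q\ge0$ with $2^q<N$, divide $(8^qN,8^{q+1}N]$ into the intervals on which both monotone functions
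\[ k\mapsto\lceil16^{-q}(k-8^qN)\rceil,\qquad k\mapsto\lfloor4^qN^2\gamma_k\rfloor \]
are constant. This gives at most $8N2^{-q}+2\le10N2^{-q}$ intervals, each of length at most $16^q$. The remaining integers exceed $N^4$ and form the last interval. Theorem \ref{comb}, applied to the induced partition of $\{1,\dots,n\}$, yields $\nu$ with
\[ H(\nu|P_\mu)\le N+\sum_{q\ge0}10N2^{-q}(1+q\ln4)\le c_0N . \]
Almost surely $h_r=r$ at every division point, in particular for $r\le N$.

Let $r$ belong to an interval $(a,b]$ of generation $q$. Then $a\le h_r\le b$ and $\E_\nu|h_r-r|\le4^q\le r/N$. Moreover, $\ln Y(h_r)-\ln Y(r)$ differs from $\gamma_r(h_r-r)$ by at most $4^{-q}N^{-2}|h_r-r|$. Its mean is therefore at least $-N^{-2}$.

In the last interval we have $r>N^4$ and $\E_\nu|h_r-r|\le\sqrt r\le r/N$. Since $h_r\ge h_1=1$,
\[ \ln\frac{Y(r)}{Y(h_r)}\le\ln_+\frac r{h_r}\le\frac{2|h_r-r|}r+1_{\{h_r<r/2\}}\ln r . \]
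By Chebyshev's inequality the mean is at most $\frac2{\sqrt r}+\frac{4\ln r}r\le\frac6{\sqrt r}\le\frac6{N^2}$.
\end{proof}

\begin{prop}\label{low}
Let $x\ne0$, $p\ge1$ and $\Phi_p(u)=\min\{u^{p+1},u^{p-1}\}$. Then
\begin{enumerate}
\item[a)] $\E\Phi_p(Z/\|x\|_X)\ge\exp(-c_0p^{1/3})\,w(x)$;
\item[b)] $P(Z\ge(1-\frac2N)\|x\|_X)\ge e^{-c_0N}w(x)$ for every integer $N\ge3$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $x=x^*$. We may also assume $x_n=0$: add a zero variable and a zero coordinate, and measure a vector of $\R^{n+1}$ by the norm of its $n$ largest coordinates. Finally we may assume $P(f_i\ge x_1)>0$ for all $i$. Indeed, replacing $P_i$ by $(1-\eta)P_i+\eta\delta_{x_1}$ does not decrease $w(x)$, by (\ref{w}). The left-hand sides, if finite, become polynomials in $\eta$, and we let $\eta\to0$.

a) Take $\la,\psi,\mu$ from Lemma \ref{tilt}. Choose $Y\in\Y$ with $L_Y(x)=\|x\|_X$. The numbers $c_r=(x_r-x_{r+1})Y(r)/\|x\|_X$, $1\le r\le n$, are nonnegative with sum $1$, and (\ref{dual}) gives
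\begin{equation}\label{norm}
\Big\|\sum_ix_{j_i}e_i\Big\|_X\ge u\,\|x\|_X,\qquad\text{where } u=\sum_{r=1}^nc_r\frac{Y(h_r)}{Y(r)} .
\end{equation}
By the definition of $w$ we have $\prod_i\E\psi(f_i)\ge w(x)e^{\sum_rr\la_r}$. Hence
\[ \E\Phi_p(Z/\|x\|_X)\ge w(x)\int\Phi_p(u)e^{-\sum_r\la_r(h_r-r)}\,dP_\mu . \]
Let $\nu$ be given by Lemma \ref{pins} with $N=\lceil p^{1/3}\rceil$. By concavity, $\E_\nu u\le1$ and $\E_\nu\ln u\ge-6/N^2$. Also $\ln\Phi_p(u)\ge(p+1)\ln u-2u$. Jensen's inequality in the form
\begin{equation}\label{gibbs}
\ln\int e^F\,dP_\mu\ge\E_\nu F-H(\nu|P_\mu)
\end{equation}
shows that the last integral is at least $\exp(-12p/N^2-2-c_0N)$. This proves a).

b) Put $x_r'=x_{r+\lfloor r/N\rfloor}$. Then $d_{x'}\ge(1-\frac1N)d_x$, so $\|x'\|_X\ge(1-\frac1N)\|x\|_X$. Choose $\la,\psi,\mu,Y,c_r,u$ as above, but for $x'$. If $\la_r>0$, then $x_r'>0$ and $d_x(x_r')\ge r+\lfloor r/N\rfloor$. Hence
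\begin{equation}\label{slack}
\prod_i\E\psi(f_i)\ge w(x)\prod_i\psi(x_i)\ge w(x)\exp\Big(\sum_r\la_r(r+\lfloor r/N\rfloor)\Big).
\end{equation}
Apply Lemma \ref{pins} with $8N$ in place of $N$. Then $\E_\nu|h_r-r|\le\frac14\lfloor r/N\rfloor$ for all $r$. By Markov's inequality, the set $D$ on which
\[ \sum_r\la_r|h_r-r|\le\sum_r\la_r\lfloor r/N\rfloor\qquad\text{and}\qquad\sum_rc_r\Big|\frac{h_r}r-1\Big|\le\frac1N \]
has $\nu(D)\ge\frac12$. Taking $F=-1_D\ln P_\mu(D)$ in (\ref{gibbs}), we get $P_\mu(D)\ge\frac14e^{-2H(\nu|P_\mu)}\ge e^{-c_0N}$. Since $Y(h_r)/Y(r)\ge1-|h_r/r-1|$, we have $u\ge1-\frac1N$ on $D$. Now Lemma \ref{tilt}, (\ref{norm}) for $x'$, and (\ref{slack}) give $P(Z\ge(1-\frac2N)\|x\|_X)\ge w(x)P_\mu(D)$.
\end{proof}

\begin{proof}[Proof of the lower estimates in Theorems \ref{main} and \ref{tail}]
For the tails use b) with $N=\lceil4/\eps\rceil$. Since $\Phi_p$ is non-decreasing, a) implies $\E\Phi_p(Z/t)\ge\exp(-c_0p^{1/3})W(t)$ for all $t>0$. Integration against $pt^{p-1}dt$ yields
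\[ 2p\,\E Z^p\ge\exp(-c_0p^{1/3})M_p^p , \]
and we take $p$-th roots.
\end{proof}

\section{The upper bound}

The upper bound is obtained in two steps. We replace $X$ by a single functional $L_Y$, and then we use that $L_Y(x)$ is concave in $d_x$. In the two propositions and the lemma below, $0\le f_i\le1$, $N\ge16$ is a power of $2$, and $\delta=1/N$.

\begin{prop}\label{one}
There is $Y\in\Y$ such that
\[ P(Z\ge1)\le\exp(c_0\sqrt N\ln^2N)\,P(L_Y(f)\ge1-6\delta). \]
\end{prop}

\begin{prop}\label{two}
Every $Y\in\Y$ satisfies $P(L_Y(f)\ge1-6\delta)\le e^{5N}W(1-13\delta)$.
\end{prop}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{tail}]
By homogeneity let $t=1$. Replacing $f_i$ by $\min\{f_i,1\}$ does not change the event $\{Z\ge1\}$ and does not increase $w$. Choose $N$ between $26/\eps$ and $52/\eps$. Then $1-13\delta\ge\frac1{1+\eps}$, and the two propositions give the tail bound. Integrating it, we obtain
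\begin{equation}\label{int}
\|Z\|_p\le(1+\eps)e^{c_0/(\eps p)}M_p ,
\end{equation}
and we take $\eps=p^{-1/2}$.
\end{proof}

For Proposition \ref{one} we need a crude form of the known entropy estimate for concave functions \cite{Br}.

\begin{lemma}\label{net}
Let $T=128N^3$. The set $\Y$ splits into at most $\exp(c_0\sqrt N\ln^2N)$ classes such that any $Y,\tilde Y$ in the same class satisfy $\tilde Y(k)\ge(1-\delta)Y(k)-2\delta$ for $k=0,\dots,T$.
\end{lemma}

\begin{proof}
Let $\eta=\sqrt\delta$. Divide $\{1,\dots,T\}$ into the intervals on which $\lfloor\log_{1+\eta}k\rfloor$ and $\lfloor\log_{1+\eta}\max\{y_k,\delta/T\}\rfloor$ are constant. There are at most $c_0\sqrt N\ln N$ of them. On such an interval $[a,b]$ we have $b-a\le\eta a$ and $y_a-y_b\le\eta y_a+\delta/T$. So the chord $\ell$ of $Y$ over $[a,b]$ satisfies
\[ 0\le Y(k)-\ell(k)\le(b-a)(y_a-y_b)\le\delta ay_a+\delta\le\delta Y(k)+\delta . \]
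Put two functions in the same class if they have the same intervals and the same values of $\lfloor NY\rfloor$ at the endpoints. Then $\tilde Y\ge\tilde\ell\ge\ell-\delta$. There are at most $T(NT+1)$ choices for an endpoint together with its value, which gives the count.
\end{proof}

The lemma takes care of the $T$ largest coordinates. The others will be read off from a sparse random sample. Fixing the values on the sample costs nothing, an idea familiar from sample compression in learning theory.

\begin{proof}[Proof of Proposition \ref{one}]
Let $\sigma=\delta/4$ and $R=32N^3$. Call $S\subset\{1,\dots,n\}$ \emph{good} for $v\in[0,1]^n$ if for all $s>0$
\[ d_{v1_S}(s)\le\delta d_v(s),\qquad|\sigma^{-1}d_{v1_S}(s)-d_v(s)|\le\delta\max\{R,d_v(s)\} . \]
Let $S$ contain each index independently with probability $\sigma$. Fix $v$, order the indices so that $v_i$ decreases, and let $S_k$ count the elements of $S$ among the first $k$. Then $S_k/k$ is a reversed martingale. By the maximal inequalities of Doob and Kolmogorov, the events
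\[ \sup_k\frac{S_k}k>\delta,\qquad\sup_{k\le R}|S_k-\sigma k|>\delta\sigma R,\qquad\sup_{k\ge R}\Big|\frac{S_k}k-\sigma\Big|>\delta\sigma \]
have probabilities at most $\frac14$, $\frac18$ and $\frac18$, because $\delta^2\sigma R=8$. So $S$ is good for $v$ with probability at least $\frac12$. By Fubini's theorem and independence, we can fix $S$ and a vector $\xi\in[0,1]^n$ supported on $S$ such that $g=\xi+f1_{S^c}$ satisfies $P(g\in K)\ge\frac12P(Z\ge1)$, where
\[ K=\{v\in[0,1]^n:\ v1_S=\xi,\ \|v\|_X\ge1,\ S\text{ is good for }v\} . \]

Let $J=\{s\in(0,1]:d_\xi(s)\ge2\sigma R\}$ and $v,\tilde v\in K$. On $(0,1]\setminus J$ we have $d_v\le4R=T$. On $J$ we have $d_v\ge R$, hence $(1-\delta)d_v\le d_\xi/\sigma\le(1+\delta)d_v$. The same holds for $\tilde v$, so $d_v\ge(1-2\delta)d_{\tilde v}$ on $J$.

For each $v\in K$ choose $Y_v\in\Y$ with $L_{Y_v}(v)=\|v\|_X$, and partition $K$ according to the class of $Y_v$ in Lemma \ref{net}. In each nonempty part pick $\tilde v$ for which $\int_JY_{\tilde v}(d_{\tilde v})\,ds$ is within $\delta$ of its supremum over that part. Every $v$ in the same part satisfies
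\begin{align*}
L_{Y_{\tilde v}}(v)&\ge(1-2\delta)\int_JY_{\tilde v}(d_{\tilde v})\,ds+(1-\delta)\int_{(0,1]\setminus J}Y_v(d_v)\,ds-2\delta\\
&\ge(1-2\delta)\|v\|_X-3\delta\ \ge\ 1-5\delta .
\end{align*}
If $g\in K$, then $d_f\ge d_g-d_\xi\ge(1-\delta)d_g$ on $(0,1]$. By (\ref{dil}), one of the selected functions $Y_{\tilde v}$ then satisfies $L_{Y_{\tilde v}}(f)\ge1-6\delta$. A union bound completes the proof.
\end{proof}

The second step follows the usual large deviation bound for convex sets of empirical measures (see \cite{Cs}). An average of counting functions need not be integer valued, and so we first localize the $N$ largest coordinates.

\begin{proof}[Proof of Proposition \ref{two}]
We enclose $f_1^*,\dots,f_N^*$ in intervals $[z_k,z_k']$. Divide $[0,1]$ into $N$ equal closed intervals and let $[z_1,z_1']$ be the lowest one containing $f_1^*$. For $b=1,2,4,\dots,N/2$ in turn, divide $[0,z_b']$ into $N$ equal closed intervals, and for $b<k\le2b$ let $[z_k,z_k']$ be the lowest one containing $f_k^*$. The sequence $z'$ is non-increasing, and
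\[ z_1'-z_1=\delta,\qquad z_k'-z_k\le\delta z'_{\lceil k/2\rceil}\quad(2\le k\le N). \]
The number of possible outcomes is at most
\[ N\prod_b\binom{N+b-1}b\le N\prod_b\Big(\frac{2eN}b\Big)^b\le Ne^{(1+3\ln2)N}\le e^{5N}. \]
We may assume that $\{L_Y(f)\ge1-6\delta\}$ has positive probability. It then contains an event $\Omega_0$, of at least $e^{-5N}$ times that probability, on which $z$ and $z'$ are constant.

Let $D(s)=\E(d_f(s)\,|\,\Omega_0)$, a non-increasing left-continuous function. Let $x,x'\in[0,1]^n$ be the non-increasing vectors with $d_x=\lfloor D\rfloor$ and $d_{x'}=\lceil D\rceil$ almost everywhere. Then $D(x_r)\ge r$ for all $r\le n$. By Jensen's inequality, for $\la\ge0$,
\[ \E\exp\Big(\sum_r\la_r(d_f(x_r)-r)\Big)\ge P(\Omega_0)\exp\Big(\sum_r\la_r(D(x_r)-r)\Big)\ge P(\Omega_0). \]
Thus $w(x)\ge P(\Omega_0)$, and it remains to show $L_Y(x)\ge1-13\delta$.

Concavity of $Y$ gives $L_Y(x')\ge\int_0^\infty Y(D)\,ds\ge1-6\delta$. By construction, $z_k\le x_k\le x_k'\le z_k'$ for $k\le N$, and $x'_{k+1}\le x_k$ for all $k$. The number $\Delta=\sum_{k\le N}y_k(z_k'-z_k)$ satisfies
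\[ \Delta\le\delta+2\delta\sum_{k\le N}y_kz_k'\le\delta+2\delta(\Delta+L_Y(x)), \]
so $\Delta\le2\delta+4\delta L_Y(x)$. For the other coordinates,
\[ \sum_{k>N}y_k(x_k'-x_k)\le y_N\sum_{k>N}(x_{k-1}-x_k)=y_Nx_N\le\delta L_Y(x). \]
Altogether $1-6\delta\le(1+5\delta)L_Y(x)+2\delta$, which implies $L_Y(x)\ge1-13\delta$.
\end{proof}

\section{The combinatorial estimate}

We use three classical facts.
\begin{enumerate}
\item[a)] A doubly stochastic $n\times n$ matrix has permanent at least $n!/n^n$ (Egorychev \cite{Eg}, Falikman \cite{Fa}).
\item[b)] For a square matrix $\alpha$ with positive entries there are $u_i,v_k>0$ such that $(u_i\alpha_{ik}v_k)$ is doubly stochastic (Sinkhorn \cite{Si}).
\item[c)] Call a polynomial \emph{stable} if it does not vanish when all variables lie in the open upper half-plane. Differentiating a stable polynomial, or giving one variable a real value, produces a stable polynomial or zero (see \cite{Wa}).
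\end{enumerate}
The first step below is a capacity inequality of the kind introduced by Gurvits \cite{Gu}. The second is the standard duality between capacity and entropy.

\begin{proof}[Proof of Theorem \ref{comb}]
By compactness and the joint lower semicontinuity of relative entropy, we may assume that all $\mu_{ik}$ are positive. Let $I_a=(r_{a-1},r_a]$ and $\mathcal E=\{h_{r_a}=r_a\text{ for all }a\}$. For $z\in(0,\infty)^n$ put
\[ G(z)=\sum_{(j_1,\dots,j_n)\in\mathcal E}\ \prod_{i}\mu_{ij_i}z_{j_i},\qquad\gamma=\frac{n!}{n^n}\prod_a\frac{m_a^{m_a}}{m_a!}. \]

\emph{Step 1: $G(z)\ge\gamma\prod_kz_k$.} For $k\in I_a$ let $\alpha_{ik}=\frac1{m_a}\sum_{q\in I_a}\mu_{iq}z_q$. Then ${\rm per}(\alpha)=G(z)\prod_am_a!/m_a^{m_a}$. Take $u,v$ from b), and for $q\in I_a$ let $\bar v_q$ be the average of $v$ over $I_a$. The inequality between arithmetic and geometric means gives
\[ \prod_iu_i^{-1}=\prod_i\sum_q\mu_{iq}z_q\bar v_q\ge\prod_{i,q}(z_q\bar v_q)^{\mu_{iq}}=\prod_qz_q\bar v_q\ge\prod_qz_qv_q . \]
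By a), ${\rm per}(\alpha)\ge\frac{n!}{n^n}\prod_i(u_iv_i)^{-1}\ge\frac{n!}{n^n}\prod_qz_q$, as claimed.

\emph{Step 2: the measure.} The quotient $G(z)/\prod_kz_k$ does not change if all $z_k$, $k\in I_a$, are multiplied by the same number. Normalize so that $\prod_{k\in I_a}z_k=1$ for every $a$. Since $G(z)\ge(\min\mu_{ik})^n\prod_a(\max_{I_a}z_k)^{m_a}$, the quotient attains its minimum at some $z$. Define
\[ d\nu=G(z)^{-1}\,1_{\mathcal E}\prod_iz_{j_i}\,dP_\mu . \]
At the minimum $z_k\partial_kG=G$. This says that $|\{i:j_i=k\}|$ has $\nu$-mean $1$ for every $k$. Hence $\E_\nu h_r=r$ and
\[ H(\nu|P_\mu)=\sum_k\ln z_k-\ln G(z)\le\ln\frac1\gamma . \]
The sequence $\theta(m)=m!e^m/m^m$ is increasing and $\theta(m)\le e\sqrt m$. Therefore $1/\gamma=\theta(n)^{-1}\prod_a\theta(m_a)\le\prod_{a<l}e\sqrt{m_a}$.

\emph{Step 3: the variance.} It vanishes at the division points, so let $r_{a-1}<r<r_a$. Consider $\prod_i\sum_k\mu_{ik}z_k\zeta_k$, where $\zeta_k=t_b$ for $k\in I_b$ with $b\ne a$, $\zeta_k=s$ for $r_{a-1}<k\le r$, and $\zeta_k=t_a$ for $r<k\le r_a$. This polynomial in $s,t_1,\dots,t_l$ is stable. For each $b\ne a$ differentiate $m_b$ times in $t_b$ and set $t_b=0$. Then set $t_a=1$. The result is a positive multiple of $\E_\nu s^{h_r-r_{a-1}}$. By c) this polynomial has only real zeros, and they are not positive. So $h_r-r_{a-1}$ is distributed as a sum of independent $\{0,1\}$-valued variables. Its variance is at most its mean $r-r_{a-1}$.
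\end{proof}

\begin{rem}
The first entropy bound is attained for $\mu_{ik}=\frac1n$, since $\nu$ must be carried by $\mathcal E$ and then $P_\mu(\mathcal E)=\gamma$.
\end{rem}

The following two examples complete the proofs of Theorems \ref{main} and \ref{tail}.

\begin{exam}[the order $p^{-1/2}$]
Let $p\ge4$, $n=\lfloor\sqrt p/2\rfloor$, $X=\ell_1^n$ and $P(f_i\ge s)=e^{-s}$. Testing $w(x)$ with $\psi=\eta+\sum_ke^{|x_k|}1_{[|x_k|,\infty)}$ and letting $\eta\to0$, we get $w(x)\le n^ne^{-\|x\|_1}$. So $M_p^p\le n^n\Gamma(p+1)$. On the other hand,
\[ \E Z^p=\frac{\Gamma(p+n)}{\Gamma(n)}\ge\Gamma(p+1)\Big(\frac pn\Big)^{n-1}\ge\frac{4^{n-1}}nM_p^p\ge2^{n-1}M_p^p . \]
Thus $\|Z\|_p\ge\exp(cp^{-1/2})M_p$ for large $p$, with an absolute $c>0$. In view of (\ref{int}), this also rules out a factor $e^{o(1/\eps)}$ in the upper bound of Theorem \ref{tail}.
\end{exam}

\begin{exam}[the order $p^{-2/3}$]
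Let $n=\lfloor p^{1/3}\rfloor$ and $\|v\|_X=\sum_k(2n+1-2k)v_k^*$. The normalization of the norm does not affect $\|Z\|_p/M_p$. Put
\[ x_k=n+1-k,\qquad t=\|x\|_X=\sum_{r=1}^nr(2n-r)\le p,\qquad\la_r=\frac{2p(n-r)}t . \]
Let $f_i=x_{j_i}$, where the $j_i$ are independent and $P(j_i=k)=\kappa\exp(-\sum_{r\ge k}\la_r)$ with a normalizing constant $\kappa$. The inequality between arithmetic and geometric means gives $w(x)\ge(n\kappa)^ne^{-\sum_rr\la_r}$. Since $Z=\sum_rh_r(2n-h_r)$,
\[ \Big(\frac Zt\Big)^p\le e^{p(Z-t)/t}\le\exp\Big(\sum_r\la_r(h_r-r)-\sum_r(h_r-r)^2\Big). \]
The point $(j_1,\dots,j_n)$ has probability $\kappa^ne^{-\sum_r\la_rh_r}$, and at most $n!$ points have the same sequence $(h_r)$. Hence
\[ \E Z^p\le t^pw(x)\frac{n!}{n^n}\Big(\sum_{m\in\mathbb Z}e^{-m^2}\Big)^n\le e\sqrt n\Big(\frac2e\Big)^nM_p^p . \]
Thus $\|Z\|_p\le\exp(-cp^{-2/3})M_p$ for large $p$.
\end{exam}

\section{Explicit formulas and Junge's constant}

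For identically distributed variables, $W$ itself can be written in terms of $h^*$.

\begin{rem}
Suppose that $F(s)=P(f_i\ge s)$ does not depend on $i$ and is continuous and strictly decreasing on $[0,\infty)$, so that $h^*=F^{-1}$. Then
\[ W(t)=\sup\Big\{\prod_{k=1}^ns_k\ :\ s_k>0,\ \sum_ks_k\le n,\ \Big\|\sum_kh^*\Big(\frac{s_1+\dots+s_k}n\Big)e_k\Big\|_X\ge t\Big\}. \]
Indeed, write $u_k=(s_1+\dots+s_k)/n$. For $x_k=h^*(u_k)$ we have $\E\psi(f_i)\ge\frac1n\sum_ks_k\psi(x_k)$, so $w(x)\ge\prod_ks_k$. Conversely, given $x$, let $(u_k)_{k=0}^n$ be the greatest convex minorant of $0,F(x_1^*),\dots,F(x_n^*)$. Then $h^*(u_k)\ge x_k^*$. Take $\psi=\eta+\sum_r(s_r^{-1}-s_{r+1}^{-1})1_{[x_r^*,\infty)}$ with $s_{n+1}^{-1}=0$. Only indices with $u_r=F(x_r^*)$ contribute, so $\E\psi(f_i)=1+\eta$. Since $\psi(x_k^*)\ge1/s_k$, letting $\eta\to0$ gives $w(x)\le\prod_ks_k$.
\end{rem}

For Theorem \ref{closed} we show that order statistics of dyadic rank behave like independent variables. In the next two lemmas $b$ runs through $1,2,4,\dots$. Note that $\Lambda_k(s)$ is non-increasing in $k$ and in $s$.

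\begin{lemma}\label{clow}
For every $x\ne0$ we have $P(d_f\ge d_x/6)\ge\frac12\tilde w(x)$.
\end{lemma}

\begin{proof}
Let $\Gamma_m$ be a sum of $m$ independent standard exponential variables. Then
\begin{equation}\label{clock}
P(f_m^*\ge s)\ge P(\Gamma_m\le\Lambda_m(s)).
\end{equation}
To see this, run independent exponential clocks with rates $P(f_i\ge s)$. The $i$-th clock rings by time $1$ with probability at most $P(f_i\ge s)$. As long as fewer than $m$ clocks have rung, the remaining ones have total rate at least $\Lambda_m(s)$. This proves (\ref{clock}). A change of variables also shows $P(\Gamma_m\le\theta a)\ge\theta^mP(\Gamma_m\le a)$ for $0\le\theta\le1$.

Let $x=x^*$ and $\theta_k=\min\{1,\Lambda_k(x_k)/k\}$. Then $P(f_1^*\ge x_1)\ge(1-\frac1e)\theta_1$. If $x_{6b+1}>0$, let $\theta$ be the largest of the $2b$ numbers $\theta_k$ with $4b+2\le k\le6b+1$. Then $\Lambda_{2b}(x_{6b+1})\ge(4b+2)\theta$. For a Poisson variable $\Pi$ of mean $4b+2$ we have $P(\Gamma_{2b}>4b+2)=P(\Pi\le2b-1)\le2^{2b-1}\E2^{-\Pi}=\frac1{2e}(4/e^2)^b$. Hence
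\[ P(f_{2b}^*\ge x_{6b+1})\ge\Big(1-\frac1{2e}\Big(\frac4{e^2}\Big)^b\Big)\prod_{k=4b+2}^{6b+1}\theta_k . \]
These ranges of $k$ are disjoint, and $\sum_b(4/e^2)^b<1$. Increasing events of independent variables are positively correlated (Harris \cite{Ha}). So all the above events occur together with probability at least $(1-\frac1e)(1-\frac1{2e})\tilde w(x)\ge\frac12\tilde w(x)$. When they do, $f_k^*\ge x_{6(k-1)+1}$ for all $k$, and so $d_f\ge d_x/6$.
\end{proof}

\begin{lemma}\label{cup}
The random vector $x=(f^*_{14(k-1)+1})_k$ satisfies $P(\tilde w(x)\le u)\le3u$ for all $u>0$.
\end{lemma}

\begin{proof}
We first note that for $a>0$ and $J=\{s>0:\Lambda_k(s)\le a\}$ there is a set $I$ with
\begin{equation}\label{half}
|I|=k-1,\qquad\sum_{i\notin I}P(f_i\in J)\le a .
\end{equation}
Indeed, if $J\neq\emptyset$, write $J$ as an increasing union of half-lines $[s_m,\infty)$ and take a set $I$ which realizes $\Lambda_k(s_m)$ for infinitely many $m$.

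For $14b\le n$ let $U_b(v)=\max\{1,2b/\Lambda_{2b}(v^*_{14b})\}^b$, with $U_b(v)=1$ if $v_{14b}^*=0$. Put $U=\prod_bU_b$. Let $\mathcal B$ be a set of such indices $b$, and let $\tau_b\ge1$. Take $J_b,I_b$ from (\ref{half}) with $k=2b$ and $a=2b\tau_b^{-1/b}$. If $U_b(f)>\tau_b$, then more than $12b$ indices $i\notin I_b$ satisfy $f_i\in J_b$. If this holds for all $b\in\mathcal B$, we can select $6b$ such indices for each $b$, in increasing order of $b$, so that the selected sets are disjoint. A union bound over these sets gives
\[ P(U_b(f)>\tau_b\text{ for all }b\in\mathcal B)\le\prod_{b\in\mathcal B}\frac{(2b)^{6b}\tau_b^{-6}}{(6b)!}\le\prod_{b\in\mathcal B}\Big(\frac e3\Big)^{6b}\tau_b^{-6}. \]
Integrating over $\tau_b\ge1$ bounds $\E\prod_{b\in\mathcal B}(U_b(f)-1)$. Summing over $\mathcal B$, we obtain
\[ \E U(f)\le\prod_b\Big(1+\frac15\Big(\frac e3\Big)^{6b}\Big)\le\frac32 . \]

We may assume $u<1$, so that $\tilde w(x)\le u$ forces $f\ne0$. Let $f^{(i)}$ be $f$ with the $i$-th coordinate replaced by $0$. If $f_i$ is the largest coordinate, then $x_k\le(f^{(i)})^*_{14b}$ for $b<k\le2b$. Hence $\tilde w(x)\ge\min\{1,\Lambda_1(f_i)\}/U(f^{(i)})$. Now $U(f^{(i)})$ is independent of $f_i$ and at most $U(f)$. With an independent copy $f'$ of $f$, we get from (\ref{half}) for $k=1$
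\[ P(\tilde w(x)\le u)\le P(uU(f)\ge1)+\sum_iP\big(f_i>0,\ \Lambda_1(f_i)\le uU(f')\big)\le2u\,\E U(f)\le3u .\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
The vector in Lemma \ref{cup} satisfies $d_x\ge d_f/14$. So the tail estimates follow from the two lemmas and (\ref{dil}). They imply $\|Z\|_p\ge\tilde M_p/12$ and $P(Z\ge t)\le(D/t)^p$, where $D=14\cdot3^{1/p}\tilde M_p$. Further, $A_p^p=\int_0^\infty ps^{p-1}\min\{1,\Lambda_1(s)\}\,ds$, and $P(f_1^*\ge s)$ lies between $\frac12\min\{1,\Lambda_1(s)\}$ and $\min\{1,\Lambda_1(s)\}$. Hence $A_p/2\le\|f_1^*\|_p\le A_p$, and the lower moment estimate follows.

For the upper one we use Hoffmann-J\o rgensen's argument \cite{HJ}. Stop at the first $m$ with $\|\sum_{i\le m}f_ie_i\|_X\ge t$. If $Z\ge2t+f_1^*$, then $\|\sum_{i>m}f_ie_i\|_X\ge t$. By independence, $P(Z-f_1^*\ge2t)\le P(Z\ge t)^2\le\min\{1,(D/t)^{2p}\}$. Integration gives $\|Z-f_1^*\|_p\le2^{1+1/p}D\le168\tilde M_p$.
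\end{proof}

\begin{rem}
Lemmas \ref{clow} and \ref{cup} do not involve the norm. The tail estimates of Theorem \ref{closed} therefore hold in every symmetric quasi-normed sequence space, with $6$ and $14$ replaced by the norms of the operators which repeat each coordinate $6$ and $14$ times.
\end{rem}

We finish with the constant in Theorem \ref{junge}. For scalar sums the order $p/\ln p$ is due to \cite{JSZ}, and the extremal role of the Poisson distribution is known from \cite{IS,Sch}.

\begin{prop}
The best constant in Theorem \ref{junge} satisfies $\displaystyle\lim_{p\to\infty}\frac{\ln p}pC_p=\frac1e$.
\end{prop}

\begin{proof}
Let $b=h^*(\frac1n)$, $g_i=f_i1_{\{f_i>b\}}$ and $K=|\{i:f_i>b\}|$. Then $\E K\le1$, and $\Lambda_1\ge1$ on $(0,b)$. By H\"older's inequality and independence,
\[ \E\Big(\sum_ig_i\Big)^p\le\sum_i\E g_i^pK^{p-1}\le\E(1+K)^{p-1}\sum_i\E g_i^p\le\|1+K\|_p^pA_p^p . \]
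Let $\Theta\ge1$ be the least number with $d_f\le\Theta\Lambda_1$ on $(0,b)$. For $Y\in\Y$ we have $\int_0^\infty Y(\Lambda_1)\,ds=\sum_ky_k\,n\int_{(k-1)/n}^{k/n}h^*\le B$. So (\ref{dual}) gives $\|(\min\{f_i,b\})_i\|_X\le\Theta B$, and
\[ \|Z\|_p\le\|1+K\|_pA_p+\|\Theta\|_pB . \]
If $\Theta>u\ge2e$, then for some integer $m>u$ at least $m$ of the $f_i$ lie in $\{s>0:\Lambda_1(s)\le m/u\}$. By (\ref{half}),
\[ P(\Theta>u)\le\sum_{m>u}\frac{(m/u)^m}{m!}\le2\Big(\frac eu\Big)^u . \]
Also $P(K\ge m)\le1/m!$. Hence for $0<\theta<1$, both $\xi=\Theta$ and $\xi=1+K$ satisfy $\E\xi^{\theta\xi}\le C(\theta)$. Distinguishing $u\le p^\theta$ and $u>p^\theta$, we get for $p>1$
\[ \|\xi\|_p\le C(\theta)^{1/p}\sup_{u\ge1}u^{1-\theta u/p}\le C(\theta)^{1/p}\max\Big\{p^\theta,\frac p{e\theta^2\ln p}\Big\}. \]
Letting $p\to\infty$ and then $\theta\to1$ shows that the upper limit is at most $1/e$.

Conversely, take $X=\ell_1^n$ and indicators $f_i$ of probability $a/n$, where $0<a<1$. Then $A_p+B\le1+a$, and $Z$ tends to a Poisson variable of mean $a$ as $n\to\infty$. With $m=\lfloor p/\ln p\rfloor$ we obtain
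\[ (1+a)C_p\ge m\big(e^{-a}a^mm^{-m}\big)^{1/p}=(1+o(1))\frac p{e\ln p}. \]
Finally let $a\to0$.
\end{proof}

\begin{thebibliography}{GLSW}\small
\bibitem[AS]{AS} S. V. Astashkin and F. A. Sukochev, Best constants in Rosenthal-type inequalities and the Kruglov operator, Ann. Probab. 38 (2010), 1986--2008.
\bibitem[Br]{Br} E. M. Bronshtein, $\eps$-entropy of convex sets and functions, Siberian Math. J. 17 (1976), 393--398.
\bibitem[Cs]{Cs} I. Csisz\'ar, Sanov property, generalized $I$-projection and a conditional limit theorem, Ann. Probab. 12 (1984), 768--793.
\bibitem[Eg]{Eg} G. P. Egorychev, The solution of van der Waerden's problem for permanents, Adv. Math. 42 (1981), 299--305.
\bibitem[Fa]{Fa} D. I. Falikman, Proof of the van der Waerden conjecture on the permanent of a doubly stochastic matrix, Mat. Zametki 29 (1981), 931--938.
\bibitem[GLSW]{GLSW} Y. Gordon, A. Litvak, C. Sch\"utt and E. Werner, Orlicz norms of sequences of random variables, Ann. Probab. 30 (2002), 1833--1853.
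\bibitem[Gu]{Gu} L. Gurvits, Van der Waerden/Schrijver-Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all, Electron. J. Combin. 15 (2008), R66.
\bibitem[Ha]{Ha} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.
\bibitem[HMS]{HMS} P. Hitczenko and S. Montgomery-Smith, Measuring the magnitude of sums of independent random variables, Ann. Probab. 29 (2001), 447--466.
\bibitem[HJ]{HJ} J. Hoffmann-J\o rgensen, Sums of independent Banach space valued random variables, Studia Math. 52 (1974), 159--186.
\bibitem[IS]{IS} R. Ibragimov and Sh. Sharakhmetov, The best constant in the Rosenthal inequality for nonnegative random variables, Statist. Probab. Lett. 55 (2001), 367--376.
\bibitem[JSXZ]{JSXZ} Y. Jiao, F. Sukochev, G. Xie and D. Zanin, Rosenthal's inequalities: $\Delta$-norms and quasi-Banach symmetric sequence spaces, arXiv:1910.12482.
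\bibitem[JSZ]{JSZ} W. B. Johnson, G. Schechtman and J. Zinn, Best constants in moment inequalities for linear combinations of independent and exchangeable random variables, Ann. Probab. 13 (1985), 234--253.
\bibitem[J]{J} M. Junge, The optimal order for the $p$-th moment of sums of independent random variables with respect to symmetric norms and related combinatorial estimates, Positivity 10 (2006), 201--230; arXiv:math/0209278.
\bibitem[KN]{KN} M. J. Klass and K. Nowicki, Uniformly accurate quantile bounds via the truncated moment generating function: the symmetric case, Electron. J. Probab. 12 (2007), 1276--1298.
\bibitem[La]{La} R. Lata\l a, Estimation of moments of sums of independent real random variables, Ann. Probab. 25 (1997), 1502--1513.
\bibitem[LS]{LS} R. Lata\l a and M. Strzelecka, Comparison of weak and strong moments for vectors with independent coordinates, arXiv:1612.02407.
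\bibitem[MS]{MS} S. Montgomery-Smith, Rearrangement invariant norms of symmetric sequence norms of independent sequences of random variables, Israel J. Math. 131 (2002), 51--60.
\bibitem[Ro]{Ro} H. P. Rosenthal, On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables, Israel J. Math. 8 (1970), 273--303.
\bibitem[Sch]{Sch} G. Schechtman, Extremal configurations for moments of sums of independent positive random variables, in: Banach Spaces and their Applications in Analysis, de Gruyter, 2007.
\bibitem[Si]{Si} R. Sinkhorn, A relationship between arbitrary positive matrices and doubly stochastic matrices, Ann. Math. Statist. 35 (1964), 876--879.
\bibitem[Wa]{Wa} D. G. Wagner, Multivariate stable polynomials: theory and applications, Bull. Amer. Math. Soc. 48 (2011), 53--84.
\end{thebibliography}

\end{document}
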